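\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LC}{\nabla^{(0)}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{Geodesic gradient flows and the projection theorem\\ of information geometry}
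\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A divergence has the projection property if its gradient flows run along the geodesics of the connection it induces. This is the property behind the projection theorem of information geometry, and it is what makes displacement interpolation follow geodesics. Squared Riemannian distances, Bregman divergences and the L-divergences of exponentially concave functions have it. We find all divergences that have it, locally on a dense open set, in every dimension $n\ge3$. If the trace-free part of the Amari--Chentsov tensor has no continuous symmetry, the divergence is a reparameterized L-divergence. In general, apart from one family that comes from surfaces, it is given by an explicit formula which couples a convex function with Riemannian distances and with an exceptional family of symmetric spaces. The exceptional divergences are matrix versions of the excess growth rate. We also determine when the inverse exponential map is exactly the gradient of a divergence, the requirement proposed by Ay and Amari. The proof reduces the problem to the holonomy theorem of Berger and Simons.
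\end{abstract}

\noindent\emph{MSC:} Primary 53B12; secondary 49Q22, 53C29, 53C35.\\
\emph{Keywords:} information geometry, projection theorem, canonical divergence, L-divergence, optimal transport, holonomy system.

\section{Introduction}

\begin{definition}[Projection property]
A divergence on a manifold $M$ is a smooth function $D(p\mid q)\geq 0$, defined near the diagonal of $M\times M$ and vanishing on it, for which the first tensor in
\begin{equation}\label{eq:eguchi}
g_{ij}=-\partial_i\partial_j'D\big|_{p=q},\qquad \Gamma_{ijk}=-\partial_i\partial_j\partial_k'D\big|_{p=q}
\end{equation}
is positive definite. Primes denote derivatives in $q$. These formulas define a Riemannian metric $g$ and the primal connection $\nabla$, whose exponential map we denote by $\exp$. We say that $D$ has the \emph{projection property} if, for $p\ne q$ near the diagonal,
\begin{equation}\label{eq:P}
-\grad D(p\mid\cdot)(q)\quad\text{is a positive multiple of}\quad \exp_q^{-1}(p).
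\end{equation}
We call $D$ \emph{exact} if the two vectors are equal.
\end{definition}

Condition \eqref{eq:P} says that the gradient flow of $D(p\mid\cdot)$ is a time change of the geodesic to $p$. It is equivalent to the projection theorem: on any submanifold, the critical points of $D(p\mid\cdot)$ are the points where the geodesic from $p$ arrives orthogonally. For relative entropy this is the geometric description of maximum likelihood estimation \cite{A16}. The version for the dual connection is obtained by exchanging the arguments of $D$.

Half of a squared Riemannian distance is exact by the Gauss lemma, and so is every Bregman divergence. Ay and Amari \cite{AA15} proposed exactness as the guiding requirement for a canonical divergence, and studied the weaker condition \eqref{eq:P}. Pal and Wong \cite{PW18} then proved \eqref{eq:P} for the L-divergence
\begin{equation}\label{eq:L}
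T(p\mid q)=\log\bigl(1+d\varphi_q(p-q)\bigr)-\bigl(\varphi(p)-\varphi(q)\bigr)
\end{equation}
of a function $\varphi$ whose exponential has negative definite Hessian. They also showed that displacement interpolation for the associated transport problem follows geodesics. They pointed out that the link between gradient flows and geodesics is surprising, since geodesics see only three derivatives of $D$ on the diagonal, and that it was known for just a few families. This paper determines how far it extends.

\subsection{Our contributions}
The answer is assembled from two kinds of building blocks. Each is a manifold $F$ with a divergence $\rho$ and a real number $\kappa$.

\begin{definition}[Blocks]\label{def:block}\
\begin{enumerate}
\item[(i)] A \emph{Riemannian block} is a Riemannian manifold with distance $d$, any $\kappa\in\R$, and $\rho=(1-\cos\sqrt\kappa\,d)/\kappa$. For $\kappa=0$ this means $\rho=d^2/2$.
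\item[(ii)] Let $\mathfrak p$ be the space of traceless Hermitian $r\times r$ matrices, $r\geq3$, over $\R$, $\mathbb C$ or $\mathbb H$, or over the octonions if $r=3$, with $|X|^2=\frac1r\tr X^2$. Let $F$ be a symmetric space with isotropy representation $\mathfrak p$. Thus $F$ is $\mathfrak p$ itself, or the space of positive definite matrices of determinant one, or its compact dual, with curvature of any scale. The corresponding \emph{spectral block} has $\kappa=-1$ and
\[
\rho(x\mid x')=\frac1r\sum_{j=1}^r e^{\theta_j}-1,
\]
where $\theta_1,\dots,\theta_r$ are the eigenvalues of the initial velocity of the Riemannian geodesic $[0,1]\to F$ from $x'$ to $x$.
\end{enumerate}
\end{definition}

For a spectral block, $\log(1+\rho)$ is the excess growth rate of the equal-weighted portfolio, which is the normalized transport cost of \cite{PW18}, applied to eigenvalues.

\begin{definition}[Model divergences]\label{def:model}\
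\begin{enumerate}
\item[(i)] Let $m,k\ge0$. Let $\phi$ be a smooth function, homogeneous of degree one on an open cone $\Omega\subset\R^{m+1}\setminus\{0\}$, whose Hessian is positive semidefinite of rank $m$. Take blocks $(F_i,\rho_i,\kappa_i)$, linear forms $u_i$, vectors $w_i\in\R^{m+1}$ and constants $c_i$, $1\le i\le k$, such that on $\Omega$
\begin{equation}\label{eq:compat}
u_i>0,\qquad a_i(b):=d\phi_b(w_i)+c_i>0,\qquad u_i(w_j)=\kappa_i\delta_{ij}.
\end{equation}
On $\Omega\times F_1\times\dots\times F_k$ put
\begin{equation}\label{eq:model}
\tD\bigl((b,x)\mid(b',x')\bigr)=\phi(b)-d\phi_{b'}(b)+\sum_{i=1}^k u_i(b)\,a_i(b')\,\rho_i(x_i\mid x_i').
\end{equation}
A \emph{standard divergence} is the restriction of $\tD$ to a hypersurface transverse to the rays $\{(sb,x):s>0\}$. We call it \emph{affine} if the hypersurface is $\{\ell(b)=1\}$ for a linear form $\ell$ that vanishes on every $w_i$.
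\item[(ii)] A \emph{divergence of revolution} has the form $J(b,b',d(x,x')^2)$ on $I\times F$. Here $I$ is an interval, $F$ is a Riemannian manifold, and $J(b,b',(s-s')^2)$ is a divergence with the projection property on the surface $I\times\R$.
\end{enumerate}
\end{definition}

The functions $J$ in (ii) are obtained by solving one scalar ordinary differential equation (Proposition \ref{prop:rev}). We call two divergences \emph{equivalent} if
\[
D(p\mid q)=\Theta\bigl(p,D_0(p\mid q)\bigr)
\]
for a smooth $\Theta$ with $\Theta(p,0)=0$ and $\partial_2\Theta>0$. Equivalent divergences define the same projections.

\begin{theorem}[Classification]\label{thm:main}
Let $\dim M=n\ge3$ and let $D$ have the projection property. Then every point of a dense open subset of $M$ has a neighborhood on which $D$ is equivalent to a standard divergence or to a divergence of revolution. Conversely, every divergence equivalent to one of these has the projection property.
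\end{theorem}

The tensor $C=\nabla g$ is the Amari--Chentsov tensor. For $n\ge3$ a generic trace-free cubic form has a finite stabilizer in $O(n)$. In that case we obtain a converse of the theorem of Pal and Wong, with no exceptional set.

\begin{corollary}[Characterization of L-divergence]\label{cor:L}
Let $n\geq 3$, and suppose that the trace-free part of $C$ has a finite stabilizer at $x$. Then $D$ has the projection property near $x$ if and only if, in suitable coordinates near $x$, it is equivalent to an L-divergence \eqref{eq:L}.
\end{corollary}

For the requirement of Ay and Amari the reparameterization and the second family both disappear.

\begin{theorem}[Exact divergences]\label{thm:exact}
Every affine standard divergence is exact. Conversely, an exact divergence equals an affine standard divergence near every point of a dense open set.
\end{theorem}

The proofs rest on the following mechanism. Condition \eqref{eq:P} forces the Jacobi operator at one point of a geodesic to be self-adjoint for the metric at the other points. We deduce that, after a projective correction, the curvature of $\nabla$ has the symmetries of a Riemannian curvature tensor and annihilates the trace-free part of $C$. A group that preserves a nonzero cubic form is not transitive on the sphere, so the theorem of Simons applies. Among irreducible symmetric spaces, only those of Definition \ref{def:block}(ii) carry an invariant cubic form.

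The results are local. We do not study how the models can be joined across the complement of the dense open set. In dimension two the integrability condition that drives Theorem \ref{thm:main} is empty.

\subsection{Related literature}
The formulas \eqref{eq:eguchi} are due to Eguchi \cite{E92}. For the projection theorems of Bregman divergence and $\alpha$-divergence see \cite{A16}. Kurose \cite{K94} constructed divergences on projectively flat statistical manifolds by affine hypersurface theory, and Wong \cite{W18} extended \cite{PW18} to constant curvature of either sign. These correspond to $k=0$ in \eqref{eq:model}. For divergences induced by other transport costs see \cite{N24,WY22}.

Henmi and Kobayashi \cite{HK00} constructed divergences as potentials of geodesic force fields, under conditions on the curvature and its derivatives. Ay and Amari \cite{AA15} and Felice and Ay \cite{FA21} proposed canonical divergences on general statistical manifolds. We know of no earlier description of the manifolds on which \eqref{eq:P} can be achieved. Log-determinant divergences \cite{CCA15} and invariant dual connections on symmetric cones \cite{O04}, which are related to the noncompact spectral blocks, are also known.

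We borrow several ideas from Riemannian geometry. The main tool is the theorem of Simons \cite{Ol05,S62}. Splitting a manifold according to the algebra generated by its curvature is the method of Szab\'o \cite{Sz82}, and the use of a descending chain of stabilizers goes back to Singer \cite{Si60}. The cone in Section \ref{sec:structure} is a variant of the Thomas cone of projective differential geometry.

\subsection{Outline of the paper}
Section \ref{sec:models} verifies that the models have the projection property. Section \ref{sec:algebra} contains the linear algebra. In Section \ref{sec:structure} we derive the geometric structure imposed by \eqref{eq:P}, and in Section \ref{sec:split} we integrate it and prove the main results. Section \ref{sec:transport} gives the transport interpretation. Two computations are placed in the Appendix.

\section{Divergences with the projection property}\label{sec:models}
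The pair $(g,\nabla)$ induced by a divergence is a \emph{statistical structure}: $\nabla$ is torsion-free and $C=\nabla g$ is totally symmetric \cite{E92}. We write $\nabla=\LC+K$, where $\LC$ is the Levi-Civita connection, so that $C(X,Y,Z)=-2g(K_XY,Z)$. Restricting $D$ to a submanifold restricts $g$ and $C$.

\subsection{Equivalent divergences}
\begin{lemma}\label{lem:gauge}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $D_0$ induces $(g,\nabla)$ and $e^{\omega(p)}=\partial_2\Theta(p,0)$, then $\Theta(p,D_0)$ induces
\begin{equation}\label{eq:gauge}
e^\omega g,\qquad \nabla_XY+d\omega(X)Y+d\omega(Y)X.
\end{equation}
In particular, equivalence preserves the projection property.
\item[(ii)] Two divergences with the projection property that induce the same structure are locally equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The divergence agrees with $e^{\omega(p)}D_0$ to third order on the diagonal, and \eqref{eq:gauge} follows from \eqref{eq:eguchi}. This change preserves angles and unparameterized geodesics.

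(ii) By the Morse lemma with parameter $p$, one divergence is $|y|^2$ in coordinates $y$ centered at $p$. The other has a proportional differential in $y$, so it is radial. It is a smooth function of $(p,|y|^2)$ by Whitney's theorem on even functions \cite{Wh43}.
\end{proof}

\subsection{Standard divergences}
We reduce to submanifolds on which the divergence is of Bregman type.

\begin{lemma}\label{lem:reduce}
Let $\Sigma$ be a submanifold such that $\grad D(p\mid\cdot)(q)$ is tangent to $\Sigma$ for all $p,q\in\Sigma$. For nearby $p,q\in\Sigma$, each of the two vectors in \eqref{eq:P} is the same for $D$ and for $D|_\Sigma$.
\end{lemma}
\begin{proof}
For $\nu\perp T_q\Sigma$, the derivative of $D(p\mid\cdot)$ along $\nu$ vanishes for all $p\in\Sigma$. Differentiating twice in $p$ gives $g(\nabla_XY,\nu)=0$ for tangent fields $X,Y$. Thus $\Sigma$ is totally geodesic, and $D|_\Sigma$ induces the restrictions of $g$ and $\nabla$.
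\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $D(p\mid q)=\chi(p)-\langle y(q),z(p)\rangle$ be a divergence on an $N$-dimensional manifold, where $z$ is an immersion into $\R^{N+1}$ transverse to the rays. Then $D$ has the projection property. It is exact if $z$ takes values in an affine hyperplane.
\end{lemma}
\begin{proof}
We have $\langle\partial_ky,z\rangle=0$, $g_{ik}=\langle\partial_ky,\partial_iz\rangle$ and $\Gamma_{ijk}=\langle\partial_ky,\partial_i\partial_jz\rangle$. So the geodesics are the curves with $\ddot z$ parallel to $z$, and they lie in planes through the origin. Write $z(p)=dz_q(V)+\mu z(q)$. Then $V=-\grad D(p\mid\cdot)(q)$, and $V$ is tangent to the plane section leading from $q$ to $p$. In a hyperplane $\mu=1$, the geodesics satisfy $\ddot z=0$, and $V=\exp_q^{-1}(p)$.
\end{proof}

By a \emph{flat} of a block we mean a geodesic in the Riemannian case and a maximal flat in the spectral case. Any two nearby points lie on a flat, and the gradient of $\rho$ is tangent to it. This is the Gauss lemma in the first case. In the second it holds because the flats through $x$ are the orthogonal sections of the isotropy action at $x$ \cite{H78}. On a spectral flat,
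\[
\rho(\theta\mid\theta')=\frac1r\sum_j e^{\theta_j-\theta_j'}-1,\qquad\sum_j\theta_j=\sum_j\theta_j'=0 .
\]
Restricting to flats, we see that each block induces its Riemannian metric $h$. A Riemannian block has $K=0$, and a spectral block has
\begin{equation}\label{eq:Kspec}
K_XY=\tfrac12(XY+YX)-h(X,Y)\,\mathrm{Id}.
\end{equation}

\begin{proposition}\label{prop:standard}
Standard divergences have the projection property, and the affine ones are exact.
\end{proposition}
\begin{proof}
The metric of \eqref{eq:model} is the restriction of
\begin{equation}\label{eq:modelg}
\tg=\Hess\phi+\sum_i u_ia_ih_i.
\end{equation}
Given two nearby points, choose flats $A_i\subset F_i$ through their components. Lemma \ref{lem:reduce} applies to the intersection of the hypersurface with $\Omega\times\prod A_i$.

On a flat with origin $o$ we have the addition formula
\[
\rho(x\mid x')=\rho(x\mid o)+\bigl(1-\kappa\rho(x\mid o)\bigr)\rho(o\mid x')-\langle\sigma(x),\sigma^*(x')\rangle,
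\]
where $\sigma$ is a coordinate system centered at $o$. For a Riemannian block, $\sigma=\sigma^*=\sin(\sqrt\kappa s)/\sqrt\kappa$ in terms of arc length. For a spectral block, $\sigma$ and $\sigma^*$ are the projections of $(e^{\theta_j})_j$ and $(-\frac1re^{-\theta_j})_j$ to the hyperplane of vectors with sum zero. Put
\[
z_0=b-\sum_iu_i(b)\rho_i(x_i\mid o_i)w_i,\qquad z_i=u_i(b)\sigma_i(x_i).
\]
These are local coordinates, homogeneous in $b$. By \eqref{eq:compat} we have $u_i(z_0)=u_i(b)(1-\kappa_i\rho_i(x_i\mid o_i))$. Hence
\[
\tD=\Bigl[\phi(b)+\sum_ic_iu_i(b)\rho_i(x_i\mid o_i)\Bigr]-d\phi_{b'}(z_0)+\sum_ia_i(b')\Bigl[\rho_i(o_i\mid x_i')u_i(z_0)-\langle z_i,\sigma_i^*(x_i')\rangle\Bigr],
\]
and Lemma \ref{lem:bilinear} applies. In the affine case $\ell(z_0)=\ell(b)=1$.
\end{proof}

We will also need the connection of a standard divergence. Let $\nabla^i$ be the connection of $\rho_i$. Define a torsion-free connection $\tn$ on $\Omega\times\prod F_i$ as follows. It is the usual flat connection on $\Omega$. For a field $Z$ on $\Omega$, fields $X,Y$ on $F_i$, and a field $X'$ on $F_j$ with $j\ne i$,
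\begin{equation}\label{eq:modelconn}
\tn_ZX=\frac{u_i(Z)}{u_i(b)}X,\qquad \tn_XY=\nabla^i_XY-u_i(b)h_i(X,Y)w_i,\qquad\tn_XX'=0.
\end{equation}
Differentiating \eqref{eq:model} as in \eqref{eq:eguchi} gives the coefficients $\tg(\tn_{\partial_\alpha}\partial_\beta,\partial_\gamma)$. Since the kernel of $\tg$ is radial, a standard divergence induces $\tn$ modulo the radial direction.

\subsection{Divergences of revolution}
\begin{proposition}\label{prop:rev}
Divergences of revolution have the projection property. Moreover, let $(F,h)$ be Riemannian and let $f_0>0$, $f_1$, $f_2$ be smooth on $I$. Then the statistical structure on $I\times F$ with
\begin{equation}\label{eq:rev}
g=db^2+f_0(b)h,\qquad C(v,v,v)=f_1(b)\,db(v)^3+f_2(b)\,db(v)\,h(v,v)
\end{equation}
is induced by a divergence of revolution.
\end{proposition}
\begin{proof}
The first claim is Lemma \ref{lem:reduce} applied to the products of $I$ with geodesics of $F$. Every vector is tangent to such a surface, so it suffices to prove the second claim for $F=\R$.

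Let $p=(b,0)$ and $q=(b',s)$. The one-form $\alpha=g(\exp_q^{-1}(p),\cdot)$ is invariant under $s\mapsto-s$. By Whitney's theorem, $\alpha=A\,db'+B\,dz$ with $z=s^2$ and with $A,B$ smooth in $(b,b',z)$. Near $q=p$ we have $B<0$. Let $J(b,b',z)$ be the value at $b$ of the solution of $dz/db'=-A/B$ through $(b',z)$. Then $J$ vanishes at $q=p$, and $d_qJ=-\lambda\alpha$ with $\lambda>0$ smooth. Extend $J$ by translation in $s$, and divide it by a function of $b$ so that $\lambda=1$ on the diagonal.

By \eqref{eq:eguchi}, $J$ induces $g$ and the connection $\nabla_XY+\beta(X)Y+\beta(Y)X$, where $\beta=d_p\lambda$. The derivative of $g$ is symmetric for both connections, which forces $\beta=0$.
\end{proof}

\subsection{Examples}
\begin{example}[L-divergence]\label{ex:L}
Let $k=0$. Adding a linear form to $\phi$ does not change $\tD$, so locally we may assume that $\Phi=-\phi$ is positive. On an affine hyperplane, $\tD(p\mid q)=\Phi(p)(e^{T(p\mid q)}-1)$, where $T$ is the L-divergence of $\log\Phi$.
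\end{example}

\begin{example}[Bregman divergence on a cone]
Let $f',f''>0$ on $(0,\infty)$. For any Riemannian manifold $F$, the divergence $f(b)-f(b')-f'(b')\bigl(b\cos d(x,x')-b'\bigr)$ on $(0,\infty)\times F$ is affine standard.
\end{example}

\begin{example}[Matrix divergences]
On traceless Hermitian matrices, $\log\frac1r\tr e^{X-Y}$ is equivalent to a flat spectral block. On positive definite matrices, $\tr(Y^{-1}X)^\beta-\beta\log\det(Y^{-1}X)-r$ is affine standard for every $\beta\ne0$. Its base variable is $(\det X)^{\beta/r}$, and it has one noncompact spectral block.
\end{example}

\section{Curvature tensors and invariant polynomials}\label{sec:algebra}
In this section $E$ is a Euclidean space of dimension $n$, and $\nabla f$ is the Euclidean gradient. We put $(a\wedge b)w=\langle b,w\rangle a-\langle a,w\rangle b$, and identify a skew operator $A$ with the two-form $\langle Aw,z\rangle$. A \emph{curvature tensor} is a linear map $S:\Lambda^2E\to\mathfrak{so}(E)$ satisfying the first Bianchi identity. It is then a symmetric operator on $\Lambda^2E$. Its Jacobi operator is $S_vx=S(x,v)v$, and $\fh(S)$ is the Lie algebra generated by its values. The \emph{compression} of an operator to $v^\perp$ is its restriction to $v^\perp$ followed by orthogonal projection.

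We use the exactness of the Koszul complex in the following form. If $n\ge3$ and a two-form depends polynomially on $v$ and vanishes on $v^\perp$, then it equals $v\wedge Y(v)$ with $Y$ polynomial.

\subsection{Preliminaries}
\begin{theorem}[Simons \cite{S62}; see also \cite{Ol05}]\label{thm:simons}
Let $\fl\subset\mathfrak{so}(E)$ be generated by the values of a family of curvature tensors. Then $E=E_0\oplus\dots\oplus E_k$ orthogonally and $\fl=\fl_1\oplus\dots\oplus\fl_k$, where $\fl_i$ acts irreducibly on $E_i$, $\dim E_i\geq2$, and trivially on the other summands. Every curvature tensor with values in $\fl$ is a sum of curvature tensors on $E_1,\dots,E_k$. For each $i\geq1$ one of the following holds.
\begin{enumerate}
\item[(T)] The connected group of $\fl_i$ is transitive on the unit sphere of $E_i$.
\item[(S)] It is the connected isotropy group of an irreducible symmetric space of rank at least two, and every curvature tensor with values in $\fl_i$ is a multiple of the curvature tensor of that space.
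\end{enumerate}
\end{theorem}

We use standard facts about symmetric spaces \cite{H78}. Let $L_i\subset O(E_i)$ be the group of maps that preserve each orbit of $\fl_i$, and let $L=\prod L_i$. Every $\fl$-invariant polynomial is $L$-invariant. Moreover,
\begin{equation}\label{eq:schur}
\text{every $L_i$-invariant bilinear form on $E_i$ is a multiple of the inner product.}
\end{equation}
In case (T) this is clear, as $L_i=O(E_i)$. In case (S) the only other possibility is the K\"ahler form of a Hermitian symmetric space. An antiholomorphic isometry fixing the base point reverses this form. It belongs to $L_i$, because the restricted root system, of type $C$ or $BC$, has no nontrivial diagram automorphism.

Now take $\fl=\fh(S)$. A \emph{flat of $S$} is a subspace $\fa=E_0\oplus\fa_1\oplus\dots\oplus\fa_k$, where $\fa_i\subset E_i$ is a line in case (T) and a maximal abelian subspace in case (S). We call $\dim\fa$ the \emph{rank} of $S$. Every vector lies in a flat, and $S(\fa,\fa)=0$. For $v$ in a dense open subset of $\fa$, the image of $S_v$ is a fixed subspace of $\fa^\perp$.

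\subsection{Hessians that commute with Jacobi operators}
Let $f$ be smooth on $E\setminus\{0\}$. By the symmetry of $S$, the function $f$ is $\fh(S)$-invariant if and only if $S(\nabla f(v),v)=0$ for all $v$. Put $Q(v)=S_v\nabla f(v)$. Its derivative in the direction $w$ is $S_v(\Hess f)w+S(\nabla f,w)v+S(\nabla f,v)w$. Antisymmetrizing and using the Bianchi identity gives
\begin{equation}\label{eq:key}
dQ=[S_v,\Hess f]+3S(\nabla f,v).
\end{equation}

\begin{lemma}\label{lem:strong}
A homogeneous polynomial $f$ of degree at least two is $\fh(S)$-invariant if and only if $\Hess f(v)$ commutes with $S_v$ for all $v$.
\end{lemma}
\begin{proof}
Invariance implies $Q=0$. So does commutation, because $S_vv=0$ and $\nabla f$ is a multiple of $(\Hess f)v$. Now use \eqref{eq:key}.
\end{proof}

The projection property gives less. We call $f$ \emph{compatible} with $S$ if, for all $v\ne0$, the compression of $\Hess f(v)$ to $v^\perp$ commutes with $S_v$. The next lemma is the main algebraic step.

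\begin{lemma}[Cubic forms]\label{lem:cubic}
Let $n\geq3$ and let $f\ne0$ be a harmonic cubic form compatible with $S$. There is a unique $\kappa\in\R$ such that $f$ is invariant under all the operators $S(x,y)-\kappa\,x\wedge y$.
\end{lemma}
\begin{proof}
We have $[S_v,\Hess f]=v\wedge Y$ with $Y$ quadratic. Applying this to $v$ gives $2Q=\langle Y,v\rangle v-|v|^2Y$. Let $\eta$ be the cubic form $-\frac16\langle Y,v\rangle$. Substitution in \eqref{eq:key} yields
\begin{equation}\label{eq:null}
S(\nabla f,v)=\nabla\eta\wedge v-\tfrac16|v|^2dY.
\end{equation}

Extend all forms complex multilinearly and restrict to the null cone $\langle v,v\rangle=0$, which is irreducible for $n\geq3$. There $S$ maps $\nabla f\wedge v$ to $\nabla\eta\wedge v$. As $S$ is symmetric, for a tangent vector $w\perp v$ we get
\[
\langle\nabla\eta\wedge v,\partial_w(\nabla f\wedge v)\rangle=\langle\nabla f\wedge v,\partial_w(\nabla\eta\wedge v)\rangle .
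\]
By Euler's identity the left side is $-6\eta\,df(w)-3f\,d\eta(w)$, and the right side is $-6f\,d\eta(w)-3\eta\,df(w)$. Thus $f\,d\eta=\eta\,df$ on the cone. A nonzero harmonic polynomial is not divisible by $|v|^2$, so $\eta\equiv\kappa f$ modulo $|v|^2$ for a constant $\kappa$. Comparing harmonic parts shows that $\kappa$ is real.

By \eqref{eq:null}, the derivative of $f$ along each rotation field $S(x,y)-\kappa\,x\wedge y$ is divisible by $|v|^2$. It is also harmonic, hence zero. Uniqueness holds because $f$ is not $SO(n)$-invariant.
\end{proof}

\begin{lemma}[Higher degrees]\label{lem:higher}
Let $S$ have rank at least two, and let $f$ be a homogeneous polynomial compatible with $S$. Suppose that $f$ is even, or that $\nabla f(e)\in E_0$ for some nonzero $e\in E_0$. Then $f$ is $\fh(S)$-invariant.
\end{lemma}
\begin{proof}
Let $f_1=|v|^{1-\deg f}f$. Its Hessian annihilates $v$, and on $v^\perp$ it is a combination of the identity and the compression of $\Hess f$. So it commutes with $S_v$.

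Fix a flat $\fa$ and let $W\perp\fa$ be the image of $S_v$ for generic $v\in\fa$. Since $\Hess f_1(v)$ preserves $W$, the $W$-component of $\nabla f_1$ is constant on the connected set $\fa\setminus\{0\}$. The constant is zero: in the first case $\nabla f_1$ is odd, and in the second we evaluate at $e$. Hence $S_v\nabla f_1=0$ everywhere, and \eqref{eq:key} shows that $f_1$ is invariant.
\end{proof}

\section{Geometric structure imposed by the projection property}\label{sec:structure}
\subsection{The cone}
Let $(M,g,\nabla)$ be a statistical manifold, $R$ the curvature of $\nabla$, and $P$ a symmetric two-tensor. On $M\times\R$, with coordinate $t$ and $\xi=\partial_t$, define $\tg=e^tg$ and
\[
\tn_XY=\nabla_XY-P(X,Y)\xi,\qquad\tn_X\xi=\tn_\xi X=X,\qquad\tn_\xi\xi=\xi,
\]
for fields $X,Y$ on $M$. We identify $M$ with $\{t=0\}$. The curvature $\tR$ vanishes if any argument is $\xi$, and
\begin{equation}\label{eq:conecurv}
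\tR(X,Y)Z=S(X,Y)Z-\Lambda(X,Y,Z)\xi,
\end{equation}
where
\[
S(X,Y)Z=R(X,Y)Z-P(Y,Z)X+P(X,Z)Y,\qquad\Lambda(X,Y,Z)=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z).
\]

Let $T_j=\tn^j\tg$ and let $\tau_j$ be its restriction to $TM$. Then $\tau_0=g$, $\tau_1=C$, the tensor $T_1$ is totally symmetric, and $\tn_\xi T_j=-(j+1)T_j$. So if $T_0,\dots,T_j$ are symmetric, they are determined by $\tau_0,\dots,\tau_j$, and
\begin{equation}\label{eq:rec}
\tau_{j+1}(X,Y_1,\dots,Y_{j+2})=(\nabla_X\tau_j)(Y_1,\dots,Y_{j+2})-j\sum_iP(X,Y_i)\,\tau_{j-1}(Y_1,\dots,\widehat{Y_i},\dots,Y_{j+2}).
\end{equation}
If $C$ is trace-free, the case $j=1$ gives
\begin{equation}\label{eq:Ptrace}
(n+2)P=-\tr\tau_2+(\text{a contraction of }C\otimes C).
\end{equation}
We identify symmetric tensors with homogeneous polynomials.

\subsection{Jacobi operators}
Geodesics $\widetilde\gamma$ of $\tn$ project to time changes of geodesics $\gamma$ of $\nabla$. If $\dot\gamma\neq0$, the plane $\Pi$ spanned by $\xi$ and $\dot{\widetilde\gamma}$ is parallel. We trivialize the quotient by $\Pi$, which is $TM/\dot\gamma$, by parallel transport. On this quotient $\tg$ induces inner products $g_s$, and $\tR(\cdot,\dot{\widetilde\gamma})\dot{\widetilde\gamma}$ induces operators $\mathcal R_s$. The next two lemmas are proved in the Appendix.

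\begin{lemma}\label{lem:jacobi}
If $D$ has the projection property, then $\mathcal R_{s'}$ is self-adjoint for $g_s$, for all small $s$ and $s'$. If $D$ is exact and $P=0$, the same holds on $TM$, without passing to the quotient.
\end{lemma}

\begin{lemma}\label{lem:normal}
If $n\ge3$ and $D$ has the projection property, there is a smooth symmetric $P$ for which $S$ is a curvature tensor at every point.
\end{lemma}

For the rest of this section let $n\geq3$ and assume the projection property. By Lemma \ref{lem:normal}, $d(\tr K)(X,Y)=\tr R(X,Y)=0$. The change \eqref{eq:gauge} subtracts $(n+2)\,d\omega$ from $\tr C$. Passing locally to an equivalent divergence, we may therefore assume that \emph{$C$ is trace-free}. We then choose $P$ as in Lemma \ref{lem:normal}.

\begin{lemma}\label{lem:compat}
Let $j\geq1$. If $\tau_0,\dots,\tau_j$ are symmetric and $\tau_0,\dots,\tau_{j-1}$ are $\fh(S)$-invariant at a point, then $\tau_j$ is compatible with $S$ there.
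\end{lemma}
\begin{proof}
Pull back $\tg$ along the geodesic with initial velocity $v\in T_xM$ and restrict it to $T_xM$. We obtain symmetric operators $G(s)$ with Taylor series $\sum_i\tau_i(v,\dots,v,\cdot,\cdot)s^i/i!$. The kernel of $\tg$ pulls back to the line through $\xi+sv$, so the inverse of $g_s$ is the compression of $G(s)^{-1}$ to $v^\perp$. By Lemma \ref{lem:jacobi} this compression commutes with $\mathcal R_0=S_v$.

Let $G_0(s)$ be the Taylor polynomial of degree $j-1$. It commutes with $S_v$ by Lemma \ref{lem:strong}. The claim follows from
\[
G(s)^{-1}=G_0(s)^{-1}-\tau_j(v,\dots,v,\cdot,\cdot)\,s^j/j!+O(s^{j+1}).\qedhere
\]
\end{proof}

\subsection{Invariance}
Suppose that $C$ vanishes nowhere. By Lemmas \ref{lem:compat} and \ref{lem:cubic}, we can add a multiple $\kappa g$ to $P$ so that $C$ is $\fh(S)$-invariant. The function $\kappa$ is smooth, being the unique solution of a linear system. From now on $P$ is so chosen. The rank of $S$ is at least two, since $C\neq0$.

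The stabilizer in $O(n)$ of a smooth tensor field has locally constant conjugacy class on a dense open set. Indeed, by the slice theorem \cite{B72}, this is so near any point of an open set at which the stabilizer is minimal. We shrink $M$ so that the class is constant for $S$. The summands $E_i$ of $\fh(S)$ are then smooth distributions. We also arrange that the kernel of $S$ on $\Lambda^2TM$ has constant dimension.

\begin{proposition}\label{prop:inv}\
\begin{enumerate}
\item[(i)] The tensors $C$, $P$ and $\LC C$ are invariant under the group $L$ of $\fh(S)$.
\item[(ii)] If $S$ has rank at least three, then $\Lambda=0$.
\item[(iii)] If in addition $E_0\ne0$, then every $T_j$ is symmetric and every $\tau_j$ is $\fh(S)$-invariant.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following consequence of the Ricci identity:
\begin{equation}\label{eq:ricci}
\text{if $T_j$ is symmetric and $\tR$ annihilates $T_{j-1}$, then $T_{j+1}$ is symmetric.}
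\end{equation}

(i) By \eqref{eq:conecurv}, $\tR$ annihilates $\tg$, so $T_2$ is symmetric. The quartic $\tau_2$ is invariant by Lemmas \ref{lem:compat} and \ref{lem:higher}. Now use \eqref{eq:Ptrace} and \eqref{eq:rec}.

(ii) Let $\sum$ denote the cyclic sum over $X,Y,Z$. Invariance of $C$ means that $[S(Y,Z),K_X]=K_{S(Y,Z)X}$, whose cyclic sum is zero. The second Bianchi identity for $R$ therefore reads
\begin{equation}\label{eq:bianchi}
\sum(\LC_XS)(Y,Z)W=\sum\Lambda(X,Y,W)Z.
\end{equation}
The left side is orthogonal to $W$, so the two-form $\Lambda(\cdot,\cdot,W)$ vanishes on $W^\perp$. Hence $\Lambda(X,Y,W)=\beta(X)g(Y,W)-\beta(Y)g(X,W)$ for a one-form $\beta$, and \eqref{eq:bianchi} becomes
\[
\sum(\LC_XS)(Y,Z)=-\sum\beta(X)\,Y\wedge Z.
\]
Since $S$ is symmetric and its kernel has constant dimension, its derivatives vanish as bilinear forms on that kernel. Any unit vector $X$ belongs to an orthonormal triple $X,Y,Z$ in a flat. Pairing with $Y\wedge Z$ gives $\beta(X)=0$.

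(iii) Let $N=E_0\oplus\R\xi$. By (ii), $N$ is the common kernel of the operators $\tR(Y,Z)$, their images span $E_0^\perp\subset TM$, and $\tR(N,\cdot)=0$. For a section $X$ of $N$, the second Bianchi identity gives
\[
(\tn_X\tR)(Y,Z)=\tR(Z,\tn_YX)+\tR(\tn_ZX,Y).
\]
So the span of the curvature operators is parallel along $N$, and so are $N$ and $E_0^\perp$. The geodesic with initial velocity $e\in E_0$ thus stays tangent to $N$. Differentiating $\tg(N,E_0^\perp)=0$ along it gives $\tau_j(e,\dots,e,w)=0$ for all $j$ and all $w\in E_0^\perp$.

We now argue by induction. Suppose that $T_0,\dots,T_j$ are symmetric and $\tau_0,\dots,\tau_{j-1}$ are invariant. Then $\tau_j$ is invariant by Lemma \ref{lem:compat} and the second case of Lemma \ref{lem:higher}. Also $\tR=S$ annihilates $T_{j-1}$, so $T_{j+1}$ is symmetric by \eqref{eq:ricci}.
\end{proof}

\section{Splitting and classification}\label{sec:split}
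To obtain a conclusion on a dense open set, it suffices to obtain it on some nonempty open subset of any given one. We therefore shrink $M$ freely.

\subsection{Recognizing spectral blocks}
\begin{lemma}\label{lem:spectral}
Let $(F,h,\nabla)$ be a connected statistical manifold with $C\ne0$. Suppose that at each point there is an algebra $\mathfrak k$, irreducible on the tangent space and of type (S), that annihilates $C$ and $\LC C$. Suppose also that $R(X,Y)-\kappa X\wedge Y\in\mathfrak k$ for a function $\kappa$. Then $\kappa$ is a negative constant. After $h$ is scaled so that $\kappa=-1$, the structure is locally that of a spectral block.
\end{lemma}
\begin{proof}
By Chevalley's restriction theorem, the invariant polynomials of $\mathfrak k$ are those of its Weyl group. The only irreducible Weyl groups with a cubic invariant are those of type $A_{r-1}$, $r\geq3$. By Cartan's classification \cite{H78}, the representation is one of the spaces $\mathfrak p$ of Definition \ref{def:block}. The invariants are generated by $\tr X^2,\dots,\tr X^r$. So $C$ is a multiple of $\tr X^3$, and its stabilizer has Lie algebra $\mathfrak k$, the derivations of the Jordan product. The invariant quartics are spanned by the symmetrizations of $h_{ab}h_{cd}$ and $C_{abe}C_{cde}$.

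We have
\begin{equation}\label{eq:RK}
R(X,Y)=R^{(0)}(X,Y)+[K_X,K_Y]+(\LC_XK)_Y-(\LC_YK)_X,
\end{equation}
where $R^{(0)}$ is the Riemannian curvature. Since $R(X,Y)$ is skew, the last two terms cancel, so $\LC C$ is an invariant quartic. There are no invariant vectors, so $C$ is trace-free and $|C|$ is constant. Hence $C_{bcd}C_{ecd}$ is a constant multiple of $h_{be}$. Differentiating,
\[
(\LC_aC)_{bcc}=0,\qquad (\LC_aC)_{bcd}\,C_{abe}C_{cde}=\tfrac12C_{abe}\LC_a(C_{bcd}C_{ecd})=0.
\]
Thus $\LC C$ is orthogonal to every invariant quartic, and it vanishes.

It follows that $R^{(0)}$ takes values in $\mathfrak k$. By Theorem \ref{thm:simons} it is a multiple of the symmetric curvature tensor, and the multiple is constant by the contracted Bianchi identity. So $F$ is locally one of the symmetric spaces in Definition \ref{def:block}(ii). Scale $h$, and if necessary replace $X$ by $-X$ in the identification with $\mathfrak p$, so that \eqref{eq:Kspec} holds. For diagonal $X,Y,Z$ we then have $[K_X,K_Y]Z=-(X\wedge Y)Z$, while every curvature tensor with values in $\mathfrak k$ vanishes on $(X,Y)$. Now \eqref{eq:RK} gives $\kappa=-1$.
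\end{proof}

\subsection{The splitting}
\begin{proposition}\label{prop:split}
Let $(M,g,\nabla)$ be a statistical manifold and $P$ a symmetric two-tensor. Suppose that $S$ is a curvature tensor, $\Lambda=0$, every $T_j$ is symmetric and every $\tau_j$ is $\fh(S)$-invariant. Suppose also that $\tr C=0$ or $P=0$. Then on some nonempty open set $(g,\nabla)$ is induced by a standard divergence, which is affine if $P=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: the distributions.} Let $\mathfrak g_j\subset\mathfrak{so}(T_xM)$ be the stabilizer of $(\tau_1,\dots,\tau_j)$. Shrink $M$ so that these tuples have constant orbit type for $j\le n^2+1$. Choose $N\le n^2$ with $\mathfrak g_N=\mathfrak g_{N+1}$. Let $\fl$ be generated by the values of all curvature tensors with values in $\mathfrak g_N$. Then $\fh(S)\subset\fl\subset\mathfrak g_{N+1}$. Let $TM=V_0\oplus\dots\oplus V_k$ and $L$ be the decomposition and the group given by Theorem \ref{thm:simons}. The polynomials $\tau_1,\dots,\tau_{N+1}$ are $L$-invariant. By \eqref{eq:rec} and \eqref{eq:Ptrace}, so are $P$ and $\LC\tau$, where $\tau=(\tau_1,\dots,\tau_N)$.

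The tuples of a given orbit type form a submanifold on which the stabilizer varies smoothly \cite{B72}. The stabilizer determines the projections $\pi_i$ onto $V_i$ up to order. So near $\tau(x)$ each $\pi_i$ is a smooth $L$-equivariant function of the tuple. By the chain rule in an orthonormal frame that is parallel at $x$, the tensor $\LC\pi_i$ is $L$-invariant.

On the cone put $\mathcal B=V_0\oplus\R\xi$ and $V_i^c=\mathcal B\oplus\bigoplus_{j\ne0,i}V_j$ for $i\geq1$. Since $\LC\pi_i$, $K$ and $P$ are invariant, so are the off-diagonal parts of $\tn$ for the splitting $V_i\oplus V_i^c$. Recall \eqref{eq:schur}, and that $L_j$ fixes no nonzero vector of $V_j$. It follows that differentiation along $V_i^c$ preserves both summands. It also follows that, for sections $X,Y$ of $V_i$ and $Z$ of $V_i^c$,
\[
\tn_XY\equiv-g(X,Y)W_i\pmod{V_i},\qquad \tn_XZ\equiv\lambda_i(Z)X\pmod{V_i^c}.
\]
Here $W_i\in\mathcal B$, and the one-form $\lambda_i$ vanishes on $V_1,\dots,V_k$ and has $\lambda_i(\xi)=1$. All sums of $\mathcal B,V_1,\dots,V_k$ are therefore integrable. Locally the cone is a product $\Omega\times F_1\times\dots\times F_k$.

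\emph{Step 2: the connection.} The tensor $\tR=S$ is a sum of curvature tensors on $V_1,\dots,V_k$, so all its mixed components vanish. Fix $i$ and drop it from the notation. Let $X,Y,Y'$ be fields on $F$, and $Z,Z'$ fields on the product of the other factors. Then $\tn_XZ=\tn_ZX=\lambda(Z)X$. Write $\tn_XY=\nabla^F_XY-B(X,Y)$ with $B=g\,W$, and let $\partial$ denote differentiation in the product coordinates. We have
\begin{align*}
0=\tR(X,Y)Z&=X(\lambda(Z))\,Y-Y(\lambda(Z))\,X,\\
0=\tR(X,Z)Z'&=\partial_X(\tn_ZZ')-\bigl((\tn_Z\lambda)(Z')+\lambda(Z)\lambda(Z')\bigr)X.
\end{align*}
As $\dim F\geq2$, neither $\lambda$ nor the connection on the leaves of $V^c$ depends on the point of $F$. Moreover $\lambda=du/u$, where $u>0$ is a function on $\Omega$ that is affine on these leaves.

In particular $\Omega$ carries a flat connection with $\tn\xi=\mathrm{Id}$. It has linear coordinates $b\in\R^{m+1}$ in which $\xi=b$. Since $\lambda(\xi)=1$, each $u_i$ is a linear form. Since $u_i$ is affine along $F_j$, we get $u_i(W_j)=0$ for $j\neq i$. Next,
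\[
0=\tR(Z,X)Y=\partial_Z(\nabla^F_XY)-u\,\tn_Z\bigl(B(X,Y)/u\bigr).
\]
Thus $\nabla^F$ and the $\R^{m+1}$-valued form $B/u$ depend only on the point of $F$. Let $h$ be the restriction of $\tg$ to one leaf of $V$. Then $(F,h,\nabla^F)$ is a statistical manifold, and $B=u\,h\,w$ for a map $w:F\to\R^{m+1}$. The $\mathcal B$-component of $\tR(X,Y)Y'$ vanishes, which gives $h(Y,Y')X(w)=h(X,Y')Y(w)$. So $w$ is constant. We have obtained \eqref{eq:modelconn}, with $u_i(w_j)=0$ for $i\ne j$. Put $\kappa_i=u_i(w_i)$.

\emph{Step 3: the metric.} The symmetry of $T_1$ on the triples $(X,Z,Z')$ and $(Z,X,Y)$ gives
\[
X\bigl(\tg(Z,Z')\bigr)=0,\qquad Z\bigl(\tg(X,Y)/u\bigr)=h(X,Y)\,\tg(Z,w).
\]
Hence $\tg|_{\mathcal B}$ is a tensor on $\Omega$ with symmetric derivative, so it equals $\Hess\phi$ for some $\phi$. Its kernel is radial, so after adding a constant $\phi$ is homogeneous of degree one. Integrating the second equation gives \eqref{eq:modelg}, with $a_i$ as in \eqref{eq:compat}.

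\emph{Step 4: the blocks.} The Amari--Chentsov tensor of a leaf $F_i\subset M$ is the restriction of $C$. After shrinking, it vanishes everywhere or nowhere. In the first case $F_i$ is a Riemannian block with parameter $\kappa_i$.

In the second case $\fl_i$ has type (S). The Levi-Civita derivative of $C|_{F_i}$ is $\fl_i$-invariant, because $C$, $\LC C$ and $\LC\pi_i$ are. By \eqref{eq:modelconn}, the curvature of $\nabla^F$ is $S(X,Y)+\kappa_iX\wedge Y$, where the wedge is taken with respect to $h_i$. Lemma \ref{lem:spectral} shows that $F_i$ is a spectral block. The scaling of $h_i$ is compensated by scaling $w_i$ and $c_i$.

Thus $(g,\nabla)$ is induced by the restriction of \eqref{eq:model} to $\{t=0\}$. If $P=0$, then $e^t$ is an affine function on the cone that is constant along each $F_i$. It is therefore a linear form $\ell(b)$, and $\ell(w_i)=0$ by \eqref{eq:modelconn}.
\end{proof}

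\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The converse follows from Lemma \ref{lem:gauge}(i) and Propositions \ref{prop:standard} and \ref{prop:rev}. For the direct statement, normalize $C$ to be trace-free. By Lemma \ref{lem:gauge}(ii) it suffices to show that, on some nonempty open set, $(g,\nabla)$ is induced by a model divergence. A single block is a standard divergence with $m=0$ and $k=1$. In particular we are done if $C$ vanishes on an open set. Otherwise we may work in the setting of Proposition \ref{prop:inv}. There are three cases.

\emph{Case 1: $E_0\neq0$ and the rank is at least three.} Propositions \ref{prop:inv} and \ref{prop:split} give a standard divergence.

\emph{Case 2: $E_0\ne0$ and the rank is two.} Since $n\geq3$, the space $E_0$ is spanned by a unit field $e$, and $L=O(e^\perp)$. The invariant trace-free cubic forms are the multiples of
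\[
C_e(v)=\langle e,v\rangle^3-\tfrac3{n+2}\langle e,v\rangle|v|^2,
\]
so $C=fC_e$ with $f\ne0$. The map $(f,e)\mapsto fC_e$ is an equivariant immersion, and $\LC C$ is invariant. Hence $df$ vanishes on $e^\perp$, and $\LC_Xe=\eta\,(X-\langle X,e\rangle e)$ for a function $\eta$.

By \eqref{eq:RK}, $R^{(0)}-S$ is $L$-invariant. As $S(X,Y)e=0$, we get for $X,Y\perp e$ that
\[
0=R^{(0)}(X,Y)e=X(\eta)Y-Y(\eta)X.
\]
So $d\eta$ also vanishes on $e^\perp$. Locally $e=\grad b$, where $f$ and $\eta$ are functions of $b$, and the structure has the form \eqref{eq:rev}. Proposition \ref{prop:rev} gives a divergence of revolution.

\emph{Case 3: $E_0=0$.} An invariant tensor vanishes whenever its arguments lie in the summands and some $E_i$ contains exactly one of them. Thus $C$ is the sum of its restrictions to the $E_i$, each of which is trace-free. Say that $C|_{E_1}\ne0$. Then $E_1$ has type (S), and $x\mapsto C(x,\cdot,\cdot)$ is injective on $E_1$ by irreducibility. For sections $Z,W$ of $E_1$ and $Y$ of $E_1^\perp$, and any $X$,
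\[
(\LC_XC)(Y,Z,W)=-C(\LC_XY,Z,W).
\]
As a form in $(Z,W)$, the left side is a multiple of $g$ by invariance, and the right side is trace-free. Both vanish, so $\LC_XY\perp E_1$. Hence $E_1$ is parallel for $\LC$, and its leaves are totally geodesic for $\nabla$.

By \eqref{eq:schur}, $P=\kappa g$ on $E_1$. Lemma \ref{lem:spectral} applies to a leaf and gives $\kappa<0$. Suppose that there is a nonzero $Y\perp E_1$. For $X\in E_1$ every term on the right of \eqref{eq:RK} vanishes, and $S(X,Y)=0$. Then $P(Y,\cdot)X=P(X,\cdot)Y$, which contradicts $\kappa<0$. So $E_1=TM$, and the structure is that of a constant multiple of a spectral block.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L}]
The hypothesis holds on a neighborhood of $x$ and is unaffected by \eqref{eq:gauge}. Assume the projection property, and normalize $C$ and $P$ as in Section \ref{sec:structure}. Since $\fh(S)$ annihilates $C$, we have $S=0$ near $x$. Then \eqref{eq:bianchi} gives $\Lambda=0$, so the cone is flat. As in Steps 2 and 3 above, $\tg=\Hess\phi$ in linear coordinates, with $\phi$ homogeneous. By Lemma \ref{lem:gauge}, $D$ is equivalent to a standard divergence with $k=0$. Moving the hypersurface along the rays to a hyperplane multiplies this divergence by a function of $p$. Example \ref{ex:L} completes the proof and also gives the converse.
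\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The first claim is in Proposition \ref{prop:standard}. Let $D$ be exact and take $P=0$, so that $S=R$ and $\Lambda=0$. By Lemma \ref{lem:jacobi} every $R_v$ is self-adjoint. Hence $R$ is a curvature tensor, by the first paragraph of the proof of Lemma \ref{lem:normal}. Lemma \ref{lem:jacobi} also shows that $R_v$ commutes with the operators $G(s)$ in the proof of Lemma \ref{lem:compat}, hence with every $\tau_j(v,\dots,v,\cdot,\cdot)$.

By induction, Lemma \ref{lem:strong} and \eqref{eq:ricci} show that all $T_j$ are symmetric and all $\tau_j$ invariant. Proposition \ref{prop:split} yields an affine standard divergence that induces $(g,\nabla)$. It has the same gradient as $D$, and both vanish on the diagonal, so they are equal.
\end{proof}

\section{Displacement interpolation}\label{sec:transport}
Regard $D(p\mid q)$ as the cost of moving mass from $q$ to $p$. A smooth Kantorovich potential $f$ determines its transport map through the equation $-d_qD(p\mid q)=df(q)$. Replacing $f$ by $tf$, we define $p_t(q)$, for small $df$, by
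\begin{equation}\label{eq:interp}
-d_qD(p_t\mid q)=t\,df(q),\qquad 0\le t\le1.
\end{equation}
For the quadratic cost this is McCann's interpolation. For the normalized cost of \cite{PW18} it is the linear interpolation of portfolios introduced there.

\begin{proposition}\
\begin{enumerate}
\item[(i)] All the curves $t\mapsto p_t(q)$ are time changes of $\nabla$-geodesics if and only if $D$ has the projection property.
\item[(ii)] Suppose that this is so. Consider these geodesics $\gamma(s)$, affinely parameterized, starting from a regular level set of $f$. Let $\mathcal J(s)$ be their Jacobian determinant in a parallel frame of $TM/\dot\gamma$, with $\mathcal J(0)=1$. For small $s$,
\[
\bigl(\mathcal J^{1/(n-1)}\bigr)''+\frac{\Ric(\dot\gamma,\dot\gamma)}{n-1}\,\mathcal J^{1/(n-1)}\le0,
\]
where $\Ric$ is the Ricci curvature of $\nabla$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The curve \eqref{eq:interp} has initial velocity $v=\grad f(q)$, and it consists of the points $p$ with $-\grad D(p\mid\cdot)(q)=tv$. It traces the geodesic with direction $v$ exactly when \eqref{eq:P} holds at these points.

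(ii) Let $A(s)$ be the matrix of Jacobi fields on $TM/\dot\gamma$ and let $U=A'A^{-1}$, so that $U'+U^2+\mathcal R_s=0$. The form $g(\nabla_Y\grad f,Z)$ is symmetric because $C$ is, so $U(0)$ is self-adjoint for $g_0$. By Lemma \ref{lem:jacobi} with $P=0$, so is $U(s)$. Hence $\tr U^2\geq(\tr U)^2/(n-1)$. Take the trace of the Riccati equation and use $(\log\mathcal J)'=\tr U$.
\end{proof}

Thus Theorem \ref{thm:main} also lists the divergences for which displacement interpolation follows geodesics. For all of them the Jacobian satisfies the Ricci comparison inequality of Riemannian geometry, although $\nabla$ need not preserve a metric.

\appendix
\section{Technical proofs}
\begin{proof}[Proof of Lemma \ref{lem:jacobi}]
Fix $s$, let $s'\neq s$, and put $p=\gamma(s')$ and $X(q)=\exp_q^{-1}(p)$. Since $C$ is symmetric, the one-form $\alpha=g(X,\cdot)$ satisfies
\[
d\alpha(Y,Z)=g(\nabla_YX,Z)-g(\nabla_ZX,Y).
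\]
By \eqref{eq:P} the kernel of $\alpha$ is tangent to the level sets of $D(p\mid\cdot)$, so $d\alpha$ vanishes on $X^\perp$. The operator $\nabla X$ preserves the line through $X$. It therefore induces a self-adjoint operator on $TM/\dot\gamma$ at $\gamma(s)$.

Jacobi fields along $\widetilde\gamma$ satisfy $y''+\mathcal Ry=0$ modulo $\Pi$. Let $A,B$ be the matrix solutions with $A(s)=B'(s)=I$ and $A'(s)=B(s)=0$. The solutions that vanish at $s'$ satisfy $y'(s)=Uy(s)$, where $U=-B(s')^{-1}A(s')$. They come from variations through geodesics with a fixed endpoint, and $X$ is tangent to the projections of these geodesics. On the quotient, the derivatives $\tn$ and $\nabla$ along the curve differ by a scalar. Hence $\nabla X$ induces $aU+bI$ with $a\ne0$, and $U$ is self-adjoint for $g_s$.

Work in a basis that is orthonormal for $g_s$ and let $s'$ vary. We have shown that $Z=A^{-1}B$ is symmetric. Differentiating $B=AZ$ twice gives $2A'Z'+AZ''=0$. Together with its transpose, this shows that $AZ'A^\top$ is constant, hence equal to $I$. Therefore $A'A^{-1}=-\frac12AZ''A^\top$ is symmetric, and so is
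\[
\mathcal R=-(A'A^{-1})'-(A'A^{-1})^2.
\]

If $D$ is exact and $P=0$, then $d\alpha=0$, the curve $\widetilde\gamma=\gamma$ may be taken in $M$, and $\nabla X=(s'-s)U$ on all of $TM$. The same argument then applies without the quotient.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
First let $S(x,y)z$ be skew in $x,y$, satisfy the first Bianchi identity, and have self-adjoint Jacobi operators. We claim that it is a curvature tensor. The polarization
\[
H(x,w;y,z)=\tfrac12\langle S(x,y)z+S(x,z)y,w\rangle
\]
is symmetric in each pair, and its symmetrization in $x,y,z$ vanishes. These properties imply that $H$ is symmetric under the exchange of the pairs. The Bianchi identity gives $\langle S(x,y)z,w\rangle=\frac23\bigl(H(x,w;y,z)-H(y,w;x,z)\bigr)$, which is then skew in $z,w$.

By Lemma \ref{lem:jacobi} with $P=0$ and $s=s'=0$, the skew part of $R_v$ vanishes on $v^\perp$. It therefore equals $v\wedge Y(v)$ with $Y$ linear. For an arbitrary bilinear form $P$, the tensor
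\[
R^P(x,y)z=P(y,z)x-P(x,z)y-\bigl(P(x,y)-P(y,x)\bigr)z
\]
satisfies the Bianchi identity, and $R^P_vx=P(v,v)x-\bigl(2P(x,v)-P(v,x)\bigr)v$. The map $P\mapsto2P-P^\top$ is bijective. So we can choose $P$, by a fixed $O(n)$-equivariant linear rule applied to $R$, such that $R-R^P$ has self-adjoint Jacobi operators. It is then a curvature tensor.

It remains to see that $P$ is symmetric. Since $\nabla g$ is symmetric, the Ricci and Bianchi identities show that the cyclic sum of $g(R(x,y)z,w)$ over $x,y,w$ vanishes. The same holds for every curvature tensor, hence for $R^P$. Taking $z=w$ to be a unit vector orthogonal to $x$ and $y$ gives $P(x,y)=P(y,x)$.
\end{proof}

\end{document}
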